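\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\NS}{NS}

\begin{document}

\title{Effective abundance for log canonical threefolds of Kodaira dimension one in characteristic $>5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

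\begin{abstract}
Let $(X,B)$ be a projective log canonical threefold pair over an algebraically closed field of characteristic $p>5$, with coefficients in a DCC set $I$. Suppose that $K_X+B$ is nef of Kodaira dimension one. Z.~Xu proved that $K_X+B$ is semi-ample. We make this effective: a multiple of $K_X+B$ depending only on $I$ and $p$ defines the Iitaka fibration, the Iitaka volumes satisfy the DCC, and a multiple depending only on $I$, $p$ and the Iitaka volume is Cartier and base point free. Nothing is assumed about the generic fibre. It may be geometrically non-normal, and it need not have a polarization of bounded degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,B)$ be a projective log canonical (lc) threefold pair in characteristic $p>3$ with $K_X+B$ nef. The main theorem of Xu's paper \cite[Theorem 1.6]{Xu22} says that $K_X+B$ is semi-ample if $\kappa(K_X+B)\geq1$. The hypothesis on $\kappa$ has since been removed: see \cite{Xu23} for numerical dimension two, and the preprints \cite{OAI1} ($p>3$) and \cite{BWX} ($p>42$) for numerical dimension one. These theorems do not say which multiple of $K_X+B$ has sections.

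\begin{question}
Is there a uniform multiple of $K_X+B$ which defines the Iitaka fibration? Which multiples are base point free?
\end{question}

In characteristic $0$, the first question was answered for threefolds of Kodaira dimension one by Fujino and Mori \cite{FM00}. See \cite{TX09,CHL} for pairs, and the preprint \cite{OAI2} for varieties of any dimension. The method of Fujino and Mori rests on Hodge theory. In characteristic $p$, the corresponding result for elliptic surfaces is due to Katsura and Ueno \cite{KU85}.

For threefolds in characteristic $p$ there are two difficulties. Wild fibres introduce unbounded powers of $p$ into the denominators of the canonical bundle formula. Also, positivity results for its moduli part, such as \cite{Ben}, ask for an lc geometric generic fibre, and this can fail. For example, if $p=7$, then $y^2=x^3+(s^7-t)(s^5-1)$ defines a regular surface over $k(t)$ with trivial canonical class, which acquires the non-lc singularity $y^2=x^3+s^7$ over $\overline{k(t)}$.

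We answer both questions in Kodaira dimension one.

\begin{theorem}\label{main}
Fix a prime $p>5$ and a DCC set $I\subseteq[0,1]\cap\Q$. Let $(X,B)$ be a projective lc threefold pair over an algebraically closed field of characteristic $p$, with coefficients in $I$, such that $K_X+B$ is nef and $\kappa(K_X+B)=1$. Let $f:X\to C$ be the contraction defined by $K_X+B$. Write $K_X+B\sim_\Q f^*D$, and let $v=\deg D$ be the Iitaka volume.
\begin{enumerate}
\item There is $m=m(I,p)$ such that $|\lfloor m(K_X+B)\rfloor|$ defines $f$ followed by a closed embedding of $C$.
\item The number $v$ lies in a DCC set depending only on $I$ and $p$.
\item There is $m'=m'(I,p,v)$ such that $m'(K_X+B)$ is Cartier and base point free.
\end{enumerate}
\end{theorem}

The dependence on $v$ in (3) is necessary: take the product of an elliptic curve and a properly elliptic surface with a tame fibre of large multiplicity. Passing to a minimal model gives the Fujino--Mori theorem in characteristic $p$. To our knowledge this is new even for smooth threefolds.

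\begin{theorem}\label{iitaka}
Fix $p$ and $I$ as above. There is $m=m(I,p)$ such that $|\lfloor m(K_X+B)\rfloor|$ defines the Iitaka fibration of every projective lc threefold pair of Kodaira dimension one, with coefficients in $I$, over an algebraically closed field of characteristic $p$.
\end{theorem}

The proof also applies when $v=0$, and gives an index theorem.

\begin{theorem}\label{index}
Fix $p$ and $I$ as above. There is $m=m(I,p)$ with the following property. Let $(X,B)$ be a projective lc threefold pair over an algebraically closed field of characteristic $p$, with coefficients in $I$. If $K_X+B\sim_\Q0$ and $X$ has a contraction onto $\PP^1$, then $m(K_X+B)\sim0$.
\end{theorem}

\begin{remark}
We do not treat Kodaira dimensions two and three. The case $p=5$, which is allowed in \cite{Xu22}, is not covered, chiefly because we use Theorem \ref{threefolds}(4). Our constants are not explicit, and we do not prove that they are independent of $p$. The only abundance theorem for threefolds that we use is that of \cite{Xu22}.
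\end{remark}

\noindent\textbf{Outline of the proof of Theorem \ref{main}.}

We must bound the genus of $C$, the number of points where $D$ has a large denominator, and the coefficients at these points. Adjunction reduces us to the case of a klt generic fibre $F$.

Over each closed point of $C$ we pass to a dlt model whose boundary contains the reduced fibre. A bounded multiple of its log canonical divisor is Cartier and trivial on that fibre (Proposition \ref{localindex}).

Next we show that $F$ has a nef and big $\Q$-divisor for which both the Seshadri constant and the global lc threshold are bounded below (Theorem \ref{generic}). Its denominators may be unbounded. The cone theorem extends it to a nef divisor on a model of $X$, with a twist controlled by $v$. The determinant of a Frobenius push-forward then bounds the genus of $C$ and the ramification of $f$ linearly in $v$ (Proposition \ref{inequality}). This takes the place of positivity of the moduli part.

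Finally, a large denominator at a point forces its local parameter to be close to a high $p$-power at every point of $F$. This is impossible if $F$ has a zero-cycle of small degree. In the other cases $F$ is closely related to a torsor under an abelian variety. There we obtain a contradiction from the ramification bound and Tate's local duality (Proposition \ref{wild}).

\medskip
\noindent\textbf{Notation and conventions.}

$\bullet$ The prime $p>5$ is fixed. Until Section 6 we take $k=\overline{\F}_p$. We assume $0,1\in I$.

$\bullet$ A \emph{constant}, or a \emph{bounded} number, depends only on $p$ and on the data fixed in the statement. The letter $c$ denotes a positive constant, which may grow during a proof.

$\bullet$ For $\Q$-divisors, $D\sim D'$ means that $D-D'$ is the divisor of a rational function.

$\bullet$ $\K$ denotes the function field of a curve over $k$. Thus $[\K:\K^p]=p$, and the generic fibre of a contraction onto a curve is geometrically integral. We write $\K^s$ for a separable closure and $\overline F$ for the base change of a $\K$-scheme $F$ to $\overline\K$.

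$\bullet$ $\varepsilon(H;x)$ is the Seshadri constant of a nef divisor at a smooth point, and $\Fr$ is the absolute Frobenius.

\section{Preliminaries}

\subsection{Threefolds}

\begin{theorem}\label{threefolds}
Let $(X,B)$ be an lc threefold pair over $k$.
\begin{enumerate}
\item \textup{(\cite{Bir16,Wal18,HNT})} If $X$ is projective over a variety and $K_X+B$ is relatively pseudo-effective, then a relative MMP ends with a log minimal model.
\item \textup{(\cite{Wal18,HNT})} If $X$ is projective, the cone theorem holds, and each $(K_X+B)$-negative extremal ray contains a curve of $(K_X+B)$-degree at least $-6$.
\item \textup{(\cite{Bir16})} If the coefficients of $B$ lie in a fixed DCC set, then the lc thresholds of effective Cartier divisors lie in a fixed ACC set.
\item \textup{(\cite{BK23})} If $(X,B)$ is $\Q$-factorial and dlt, then the components of $\lfloor B\rfloor$ are normal, and $\sO_X(L)$ is Cohen--Macaulay for every Weil divisor $L$.
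\end{enumerate}
\end{theorem}

By (1) applied to a log resolution, any finite set of divisors of log discrepancy at most $1$ can be extracted on a crepant $\Q$-factorial dlt model, all of whose other exceptional divisors have log discrepancy $0$.

We use adjunction for dlt pairs as in \cite[Chapters 3 and 4]{Kol13}. Consider a codimension one point of a component of $\lfloor B\rfloor$. Either the pair is snc there and the different has coefficient $1$, or the coefficient is
\begin{equation}\label{diff}
\frac{r-1+\sum n_jb_j}{r}<1 .
\end{equation}
Here the $b_j$ are the coefficients of the other components through the point, the $n_j$ are positive integers, and $r$ kills the local class group. If the $b_j$ lie in a DCC set, so do the numbers \eqref{diff}.

\subsection{Surfaces}

\begin{theorem}\label{surfaces}
Let $(T,\Delta)$ be a projective lc surface pair over $k$.
\begin{enumerate}
\item \textup{(\cite{Ale94,HK19})} If $K_T+\Delta\equiv0$ and the coefficients lie in a fixed DCC set, then they lie in a fixed finite set. Hence, by extracting a divisor, all positive log discrepancies are at least a fixed $\epsilon>0$.
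\item \textup{(\cite{Ale94,AM04})} If all log discrepancies are at least a fixed $\epsilon>0$ and $-(K_T+\Delta)$ is nef, then a bounded multiple of every Weil divisor is Cartier.
\item \textup{(\cite{Tan16,FW})} If the pair is dlt and $K_T+\Delta\equiv0$, then $\lfloor\Delta\rfloor$ is connected, or consists of two disjoint sections of a fibration with general fibre $\PP^1$.
\end{enumerate}
\end{theorem}

Over arbitrary fields we use the MMP and abundance for surfaces \cite{Tan18,Tan20}. Since $p>3$, a regular projective curve with $\deg K\leq0$ is smooth over its field of constants \cite{PW22}. Also, a regular del Pezzo surface is geometrically canonical \cite{BT22}, so it has $K^2\leq9$ and $\chi(\sO)=1$.

The birationality statement in the next lemma is proved by the method of Musta\c t\u a and Schwede \cite{MS14}.

\begin{lemma}\label{seshadri}
Let $F$ be a regular, geometrically integral, projective surface over $\K$ with $-K_F\equiv B\geq0$. Let $A$ be a nef and big Cartier divisor, and let $x\in F(\K^s)$ be general. An integral curve $Z\subset F_{\K^s}$ of multiplicity $\mu\geq1$ at $x$ satisfies
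\begin{equation}\label{multineq}
\mu(\mu-3)\leq Z^2\leq (A\cdot Z)^2/A^2 .
\end{equation}
Moreover $\varepsilon(A;x)\geq1/3$, and $|K_F+13A|$ is birational.
\end{lemma}

\begin{proof}
Take $x$ smooth, outside $B$ and outside the curves of $A$-degree zero. Let $Z'$ be the strict transform of $Z$ on the blow-up of $x$. The number $h^0(\sO_{Z'})$ divides the intersection number $\mu$ of $Z'$ with the exceptional curve. Hence
\[
K_F\cdot Z+Z^2-\mu(\mu-1)=-2\chi(\sO_{Z'})\geq-2\mu .
\]
As $K_F\cdot Z\leq0$, this and the Hodge index theorem give \eqref{multineq}. Since $A\cdot Z\geq1$, it follows that $A\cdot Z\geq\mu/3$.

Let $Y$ be a resolution of $\overline F$, and let $L$ be the pullback of $13A$. Then $L$ is the sum of an effective $\Q$-divisor and an ample one whose Seshadri constant exceeds $4$ on an open set. So for $q=p^e\gg0$, the divisor $K_Y+qL$ separates $2q$-jets at two general points, and $3q$-jets at one. We have $\m^{2q}\subseteq\m^{[q]}$ and $\m^{3q}\subseteq(\m^2)^{[q]}$. The surjective trace map $\Fr^e_*\sO_Y(K_Y+qL)\to\sO_Y(K_Y+L)$ therefore shows that $|K_Y+L|$ is birational. Finally, $H^0(K_Y+L)\subseteq H^0(\overline F,K_{\overline F}+13A)$.
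\end{proof}

\subsection{Conic bundles}

By a \emph{conic bundle} we mean a Mori fibre space $g:F\to\Gamma$ from a regular, geometrically integral, projective surface over $k$ or $\K$ to a curve. Its fibres are integral conics, and every numerically trivial line bundle on $F$ comes from $\Gamma$. One has
\begin{equation}\label{disc}
K_F^2\leq-4\deg K_\Gamma ,
\end{equation}
the difference being the degree of the discriminant. So equality holds only if $g$ is smooth.

\begin{lemma}\label{ruled}
Fix $N$. Let $g:F\to\Gamma$ be a conic bundle with $\deg K_\Gamma\geq0$. Let $B\equiv-K_F$ be effective, with $NB$ integral and all horizontal coefficients less than $1$. Then $\Gamma$ has genus one, $g$ is smooth, and the components of $B$ are disjoint regular curves of square zero. Moreover $b(K_F+B)\sim0$ for a bounded $b$.
\end{lemma}

\begin{proof}
Let $Z$ be a horizontal component of $B$, with coefficient $\beta$ and degree $d$ over $\Gamma$. Then $\beta d\leq2$, and
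\begin{equation}\label{adj}
(1-\beta)Z^2=\deg\omega_Z+(B-\beta Z)\cdot Z\geq\deg\omega_Z .
\end{equation}
Suppose $Z^2<0$. Then $Z$ is a conic over its field of constants, and $\deg\omega_Z=-2w$ with $w\leq d$. Thus $\Gamma$ is not a smooth curve of genus one, so $\deg K_\Gamma\geq2$. By Hurwitz's formula $Z\to\Gamma$ is inseparable, so $d\geq7$. From $(dK_F+2Z)^2=0$ and $Z^2\geq-2wd/(d-2)$ we get
\[
d^2K_F^2=8dw+4(d-1)Z^2\geq-8d^2/(d-2).
\]
This contradicts \eqref{disc}.

So all components of $B$ are nef, and $K_F^2=B^2\geq0$. By \eqref{disc}, $\Gamma$ has genus one, $g$ is smooth and $B^2=0$. The components of $B$ are therefore disjoint, horizontal and of square zero. By \eqref{adj} they have arithmetic genus one. They dominate $\Gamma$, so they are regular, and each map $Z\to\Gamma$ is a purely inseparable map followed by an \'etale one.

Let $q\leq2N$ be its inseparable degree, and put $\tau=-K_F|_Z$. Then $\tau$ is the normal bundle of the diagonal section of $F\times_\Gamma Z$. Near this section, the pullback of $Z$ is $q$ times the section. Thus $Z|_Z\sim q\tau$, and adjunction gives $(q-1)\tau\sim0$. If instead $q=1$ for every component, then $\Supp B$ is \'etale over $\Gamma$, of degree between $3$ and $2N$. On a cover of bounded degree it splits into disjoint sections, which trivialize $F$ and $\tau$.

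In either case $\tau$ has bounded order for some $Z$. So does $N(K_F+B)|_Z\sim-N(1-\beta)\tau$. Since $N(K_F+B)$ comes from $\Gamma$, we conclude by taking the norm along $Z\to\Gamma$.
\end{proof}

\section{The index near a closed fibre}

We begin with surfaces. For large $p$ the next proposition is proved by Jiang \cite[Section 3.1]{Jia}. We follow his argument, using Lemma \ref{ruled} to allow inseparable boundary components.

\begin{proposition}\label{surfaceindex}
Let $(T,\Delta)$ be a projective dlt surface pair over $k$, with $K_T+\Delta\equiv0$ and coefficients in a fixed DCC set of rational numbers. Then $N(K_T+\Delta)\sim0$ for a bounded $N$.
\end{proposition}

\begin{proof}
Suppose first that the pair is klt. By Theorem \ref{surfaces}, a bounded multiple of $K_T+\Delta$ is Cartier, so we may pass to the minimal resolution. If now $\Delta=0$, then $12K_T\sim0$. If $T$ is rational, then numerically trivial line bundles are trivial. Otherwise we contract to a minimal ruled surface and apply Lemma \ref{ruled}.

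Suppose that $\lfloor\Delta\rfloor\neq0$. On each of its components the different has degree at most $2$, an integer, and has coefficients in a DCC set. These coefficients therefore lie in a finite set. By \eqref{diff}, Weil divisors have bounded index along $\lfloor\Delta\rfloor$. Together with Theorem \ref{surfaces}(1), this bounds the log discrepancies of $(T,\Delta-\lfloor\Delta\rfloor)$ away from zero. Run the MMP for this pair. It is crepant for $(T,\Delta)$ and ends with a Mori fibre space.

If the base is a point, the resulting surface is rational and Theorem \ref{surfaces}(2) finishes the proof. Otherwise we get $g:T\to\Gamma$ and a component $Z$ of $\lfloor\Delta\rfloor$ of degree $1$ or $2$ over the curve $\Gamma$. For a bounded $N$, the divisor $N(K_T+\Delta)$ is integral, Cartier near $Z$ and trivial on $Z$. It is linearly equivalent to $g^*A$ for a $\Q$-divisor $A$. The norm along $Z\to\Gamma$ gives $2A\sim0$.
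\end{proof}

For the rest of this section, $(X,B)$ is a projective lc threefold pair over $k$ with coefficients in $I$, and $f:X\to C$ is a contraction onto a curve with $K_X+B\sim_{\Q,C}0$. Let $(F,B_F)$ be the generic fibre. For a closed point $P\in C$, let $t_P\in[0,1]$ be the lc threshold of $f^*P$ with respect to $(X,B)$.

\begin{lemma}\label{model}
Over a neighbourhood of $P$ there is a relatively projective $\Q$-factorial dlt pair $(X_P,B_P+S)$ which is crepant birational to $(X,B+t_Pf^*P)$. Here $S$ is the reduced fibre over $P$, and $B_P$ is horizontal with coefficients in $I$. If $(F,B_F)$ is klt, then the generic fibre of $X_P$ is $F$.
\end{lemma}

\begin{proof}
Take a log resolution $\pi:W\to X$ of $(X,B+f^*P)$. Shrink $C$ so that all vertical components of $B$ and all vertical exceptional divisors lie over $P$. Give coefficient $1$ to the exceptional divisors and to the components of the fibre, and keep the horizontal coefficients of $B$. For this boundary $B_W$,
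\[
K_W+B_W=\pi^*(K_X+B+t_Pf^*P)+E,\qquad E\geq0 .
\]
Some component of the fibre computes $t_P$, and so does not occur in $E$. Run an MMP over $C$. It contracts only components of $E$. The horizontal ones are exceptional over $X$, so they are all contracted, by the negativity lemma on the generic fibre. What remains of $E$ is nef over $C$ and supported on a proper part of a connected fibre. Hence it is zero.
\end{proof}

\begin{proposition}\label{localindex}
For a bounded $N$, the divisor $L=N(K_{X_P}+B_P+S)$ is Cartier near $S$, and $\sO(L)|_S\cong\sO_S$. In particular, all log discrepancies of $(F,B_F)$ lie in $\frac1N\Z$.
\end{proposition}

\begin{proof}
Adjunction gives dlt pairs $(S_j,\Delta_j)$ on the components of $S$, with $K_{S_j}+\Delta_j\equiv0$. By Proposition \ref{surfaceindex} there are a bounded even $N$ and rational $N$-canonical forms $\omega_j$ with divisor $-N\Delta_j$. Every component of $B_P$ meets $S$ in a curve. So \eqref{diff} bounds the local indices $r$ and confines the coefficients of $B_P$ to a finite set. After enlarging $N$, the divisor $L$ is integral, and Cartier at all but finitely many points of $S$.

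\medskip
\noindent Step 1. We match the residues of the $\omega_j$ on the double curves, following \cite{Fuj00}.

Suppose that some $(S_j,\Delta_j)$ has a zero-dimensional lc centre. By Theorem \ref{surfaces}(3), $\lfloor\Delta_j\rfloor$ is connected, so each of its components contains such a point. Since $S$ is connected, the same holds for all $j$. A component containing two such points is $(\PP^1,0+\infty)$, and the two residues on it agree because $N$ is even. So we can scale each $\omega_j$ to have residue $1$ at all these points. The two residues on a double curve are proportional, and are now equal.

Otherwise, Theorem \ref{surfaces}(3) shows that the dual graph of $S$ is a chain or a cycle. For a chain we scale the $\omega_j$ one after another. For a cycle, the ruling of $S_j$ identifies its two double curves and the two residues of $\omega_j$. Going round the cycle gives an automorphism of a klt Calabi--Yau curve pair, and the obstruction is its action on the $N$-canonical form. The pair is an elliptic curve, or $\PP^1$ with between $3$ and $2N$ marked points. So the action has bounded order, and becomes trivial after enlarging $N$.

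\medskip
\noindent Step 2. We lift to the threefold, as in \cite[Section 2]{BWX}.

By Theorem \ref{threefolds}(4), both $\sO_S$ and $\sO(L)/\sO(L-S)$ satisfy $S_2$. By Step 1 they are isomorphic outside a finite set, hence everywhere. Locally, lift the generator to a section $u$ of $\sO(L)$. Choose $j$ with $jL$ Cartier. Then $u^j$ generates $\sO(jL)|_S$ outside a finite set, hence everywhere. So $u^j$ generates $\sO(jL)$ near $S$, and $u$ generates $\sO(L)$.
\end{proof}

\section{The generic fibre}

In this section we prove the following result.

\begin{theorem}\label{generic}
Fix $N$. Let $(F,B)$ be an lc pair over $\K$, where $F$ is a regular, geometrically integral, projective surface, $NB$ is integral and $K_F+B\sim_\Q0$. There is a constant $c$ with the following properties.
\begin{enumerate}
\item $b(K_F+B)\sim0$ for some positive integer $b\leq c$.
\item If $(F,B)$ is not klt, then some divisor of log discrepancy zero has a field of constants of degree at most $c$ over $\K$.
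\item If $(F,B)$ is klt, then there is a nef and big $\Q$-divisor $H$ with $\varepsilon(H;x)\geq2$ on a dense set of smooth points of $\overline F$, such that $(F,B+\Theta/c)$ is lc for all effective $\Theta\equiv H$.
\item If $(F,B)$ is klt, then one of the following holds:
\begin{enumerate}
\item $F$ has a zero-cycle of degree between $1$ and $c$;
\item $F$ is a smooth conic bundle over a curve of genus one;
\item $F$ has an \'etale cover of degree at most $6$ which is a torsor under an abelian surface.
\end{enumerate}
\end{enumerate}
\end{theorem}

\subsection{Preparation}

We give two constructions of $H$. The first uses a polarization of bounded degree. Ultraproducts are used here as in \cite{HK19}.

\begin{lemma}\label{bounded}
In Theorem \ref{generic}, suppose that $F$ has a nef and big Cartier divisor $A$ with $A^2$ bounded. Then \textup{(2)}, \textup{(3)} and \textup{(4a)} hold. If $B=0$, then \textup{(1)} holds too.
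\end{lemma}

\begin{proof}
The zero-cycle $A^2$ gives (4a). Let $A'$ be the free part of $|K_F+13A|$ on a regular model $\pi:F'\to F$. It is birational by Lemma \ref{seshadri}. The class $13\pi^*A-\pi^*B-A'$ is effective. Intersecting it with $\pi^*A$ and then with $A'$ bounds $\pi^*A\cdot A'$, $A'^2$ and $\pi^*B\cdot A'$.

A general projection now gives a hypersurface $Y_0\subset\PP^3$ of bounded degree, birational to $F$. The crepant sub-boundary on $F'$ is at most $\pi^*B$. So there is a hypersurface section $\Sigma_0$ of bounded degree containing the non-smooth locus of $Y_0$ and all curves on $Y_0$ of log discrepancy less than $1$ for $(F,B)$.

Take a sequence of such data over fields $\K_i$, and a non-principal ultrafilter. It suffices to find a constant that works for almost all $i$. The equations define $(Y_0,\Sigma_0)$ over the ultraproduct $\K^*$. Choose a log resolution $(Y,\Sigma)$, with $\Sigma$ the reduced preimage of $\Sigma_0$, and a very ample divisor $A_Y$.

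Their finitely many equations define $(Y_i,\Sigma_i)$ and $A_{Y_i}$ over $\K_i$, which have the same properties for almost all $i$. For constructible properties this is \L o\'s's theorem, and for integrality see \cite{DS84}. Regularity of the surface and of the strata also passes to almost all $i$. Indeed, $p$-bases $\{t_i\}$ of the $\K_i$ give a $p$-basis $\{t\}$ of $\K^*$, and Zariski's Jacobian criterion expresses regularity by derivatives with respect to the coordinates and $t$.

The positive part of the crepant sub-boundary on $Y_i$ is supported on $\Sigma_i$. If the pair is not klt, some component of $\Sigma_i$ has coefficient $1$. It has bounded degree, which proves (2).

If the pair is klt, the coefficients are at most $1-1/N$. So the log discrepancy of any divisorial valuation $\nu$ is at least $a(\nu)/N$, where $a(\nu)$ is its log discrepancy for $(Y_i,0)$. Let $\Theta\equiv A$ be effective. Pull it back to a common resolution and push it forward to a divisor $\Theta_Y$ on $Y_i$. Since $\Theta$ is nef, the negativity lemma gives the first inequality in
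\[
\nu(\Theta)\leq\nu(\Theta_Y)\leq a(\nu)\max_y\mult_y\Theta_Y\leq a(\nu)\,(\Theta_Y\cdot A_{Y_i}).
\]
A fixed multiple of the hyperplane class minus $A_{Y_i}$ is effective, so the last intersection number is bounded. This proves (3) with $H=6A$.

Finally let $B=0$. If $K_Y$ were not pseudo-effective, the MMP would give a base point free divisor of negative $K_Y$-degree. The same would hold on almost all $Y_i$, which is impossible. So abundance gives $h^0(bK_Y)>0$ for some $b$. Then $h^0(bK_{F_i})>0$, that is, $bK_{F_i}\sim0$, for almost all $i$.
\end{proof}

The second construction needs no bound on the degree. We choose $H$ far from all isotropic classes.

\begin{lemma}\label{thick}
In Theorem \ref{generic}, suppose that $\overline F$ is normal and that $\mult_xB<1$ for all $x\in F$. Let $Y\to\overline F$ be the minimal resolution. Suppose that $\rho(Y)\leq r$ and $K_Y\cdot Z\leq r$ for all curves $Z\subset Y$, where $r$ is fixed. Then \textup{(3)} holds.
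\end{lemma}

\begin{proof}
Every curve on $Y$ has square at least $-(r+2)$. Put $\eta=1/(r+2)$. Call a class on $Y$ \emph{positive} if it is integral, non-zero and in the closed positive cone.

\medskip
\noindent Step 1. We find a nef class $H$ from $F$, proportional to a rational one, with $H^2=1$ and $H\cdot Z\geq\eta/2$ for every positive class $Z$.

Let $H$ be nef on $Y$ with $H^2=1$, and let $Z$ be primitive and positive with $H\cdot Z<\eta$. The Hodge index theorem has three consequences.
\begin{enumerate}
\item[(i)] $Z^2=0$.
\item[(ii)] Any other primitive positive class $Z'$ has $H\cdot Z'\geq\eta$, because $2(H\cdot Z)(H\cdot Z')\geq Z\cdot Z'\geq1$.
\item[(iii)] $Z\cdot E=0$ for every curve $E$ with $H\cdot E=0$. Otherwise one of $(r+2)Z\pm E$ would have positive square and $H$-degree less than $1$.
\end{enumerate}

Start with the normalized pullback $H_0$ of an ample divisor on $F$. We may assume that there is a class $Z$ as above for $H_0$. By (ii) it is Galois invariant, and by (iii) it is orthogonal to the exceptional curves. Since $\overline F$ is $\Q$-factorial, $Z$ comes from $\NS(F)_\Q$.

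As long as $H_0-sZ$ is big, let $P_s$ be the positive part of its Zariski decomposition on $F$. Put $\phi(s)=P_s\cdot Z/\sqrt{P_s^2}$. While $\phi(s)<\eta$, (iii) gives $P_s\cdot Z=H_0\cdot Z>0$. As $P_s^2$ tends to zero, $\phi$ cannot stay below $\eta$. By continuity we can choose $s$ with $\eta/2\leq\phi(s)<\eta$ and with $P_s$ proportional to a rational class. By (ii), $H=P_s/\sqrt{P_s^2}$ works.

\medskip
\noindent Step 2. We bound multiplicities.

Let $\mathcal C$ be the set of curves of $H$-degree less than a small constant $\eta'$. By the Hodge index theorem their intersection numbers are bounded. We claim that $\mathcal C$ is negative definite. A minimal subset which is not negative definite has at most $r$ elements, so its intersection matrix has finitely many possibilities. It therefore supports a non-zero effective divisor of non-negative square with bounded coefficients. For $\eta'$ small, this contradicts Step 1.

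For a curve $Z\notin\mathcal C$, the genus formula and the Hodge index theorem give
\[
\mult_yZ\leq c\,H\cdot Z\quad(y\in Y),\qquad Z\cdot E\leq c\,H\cdot Z\quad(E\in\mathcal C).
\]
In particular $\varepsilon(H;y)\geq1/c$ outside $\mathcal C$. Write an effective $\Theta\equiv H$ as $\Theta'+\Theta''$, where $\Theta''$ is its part supported on $\mathcal C$. Since $H\cdot\Theta'\leq1$, the multiplicities of $\Theta'$ and the numbers $\Theta'\cdot E$ are bounded. Hence the numbers $\Theta''\cdot E$ are bounded, and so are the coefficients of $\Theta''$. The curves of $\mathcal C$ have bounded genus, so $\Theta$ has bounded multiplicities.

The multiplicity of a divisor at a point of $F$ is at most that of its pullback at any point of $Y$ above it. A pair of multiplicity at most $1$ on a regular surface is lc. Since $\mult_xB\leq1-1/N$, a suitable multiple of $H$ satisfies (3).
\end{proof}

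\subsection{The case $B\neq0$}

Run the $K_F$-MMP. It preserves regularity and is crepant for the pair. Statements (1), (2), (3) and (4a) pull back, so we work on its output.

If $F$ is a del Pezzo surface, apply Lemma \ref{bounded} with $A=-K_F$. Here $\chi(\sO_F)=1$ and $K_F$ is not pseudo-effective. So Riemann--Roch gives $N(K_F+B)\sim0$.

Otherwise we have a conic bundle $g:F\to\Gamma$. Suppose that $B$ has a horizontal component of coefficient $1$. Its normalization $Z$ has degree at most $2$ over the geometrically integral curve $\Gamma$, which gives (2). By adjunction, $N(K_F+B)|_Z$ is trivial: either $Z$ is a conic, or it has genus one and zero different. The norm along $Z\to\Gamma$ gives (1).

Now suppose that all horizontal coefficients are less than $1$. If $\deg K_\Gamma<0$, then $\chi(\sO_F)=1$, and (1) follows as before. By \eqref{adj}, each component of $B$ has square at least $-4N^2$. So $A=NB-4N^3g^*K_\Gamma$ is nef and big. Its square is bounded by \eqref{disc}, and Lemma \ref{bounded} applies.

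If $\deg K_\Gamma\geq0$, apply Lemma \ref{ruled}. Then $B$ has multiplicity less than $1$ everywhere, so the MMP contracted no curve. This gives (1) and (4b). The surface $\overline F$ is smooth, with $\rho=2$ and nef anticanonical class, so Lemma \ref{thick} gives (3).

\subsection{The case $B=0$ and $\overline F$ normal}

Let $\mu:Y\to\overline F$ be the minimal resolution. Write $K_Y+\Delta=\mu^*K_{\overline F}$, with $\Delta$ effective, integral and exceptional. By Noether's formula, applied with the virtual tangent bundle, $F$ has a zero-cycle of degree $12\chi(\sO_F)$.

If $\Delta=0$, then $12K_F\sim0$ and $\rho(Y)\leq22$, so Lemma \ref{thick} applies. If $Y$ is a K3 or Enriques surface, we get (4a). If it is abelian or bielliptic, then it contains no rational curve, so $Y=\overline F$. The canonical cover then gives (4c).

Suppose that $\Delta\neq0$; compare \cite{Ume81} for what follows. Then $Y$ is birationally ruled. The exceptional curves of $\mu$ are rational, since each is purely inseparable over an exceptional divisor above the regular surface $F_{\K^s}$. As $\Delta$ has degree $2$ on the fibres of a ruling, $Y$ is rational.

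Now $2\geq\chi(\sO_F)=1+\operatorname{length}R^1\mu_*\sO_Y$, and non-canonical Gorenstein points are not rational. So there is exactly one such point $x$, it has geometric genus $1$, and $\chi(\sO_F)=2$. This gives $K_F\sim0$ and (4a).

By duality $\mu_*\sO_Y(-\Delta)=\m_x$. Since $K_Y$ is $\mu$-nef, relative vanishing on surfaces gives $R^1\mu_*\sO_Y(-j\Delta)=0$ for $j=1,2$. Therefore
\[
-\Delta^2=\chi(\sO_\Delta(-\Delta))=\dim\m_x/\mu_*\sO_Y(-2\Delta)\leq\dim\m_x/\m_x^2\leq3 .
\]
The last inequality holds because $\Omega_{F/\K}$ is a quotient of the rank three bundle $\Omega_{F/k}$. Thus $\rho(Y)=10-K_Y^2\leq13$, and $K_Y\cdot Z\leq3$ for all curves $Z$. Lemma \ref{thick} gives (3).

\subsection{The case $B=0$ and $\overline F$ non-normal}

We construct a divisor $A$ to which Lemma \ref{bounded} applies. Let $R\neq0$ be the reduced divisorial part of the non-smooth locus of $F$. Let $\nu:Y\to\overline F$ be the normalization and $\Delta$ its conductor, so that $K_Y\equiv-\Delta$. Then $\Delta=\nu^*R'$ for a $\Q$-divisor $R'$ on $F$ with support $R$. We claim that
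\begin{equation}\label{conductor}
R'\geq\tfrac2pR .
\end{equation}
Let $\sO$ be the local ring of a component of $R$, with uniformizer $s$, and let $\{t\}$ be a $p$-basis of $\K$. The ring $\sO[t^{1/p}]$ is not regular, so $t-h^p\in(s^2)$ for some $h\in\sO$. Its conductor lies in the maximal ideal $(s,t^{1/p}-h)$, whose elements have at least $2/p$ times the valuation of $s$. Further base change only increases the conductor divisor. This proves \eqref{conductor}.

\medskip
\noindent Step 1. We contract curves until $R$ becomes ample.

The cone theorem holds on the normal surface $Y$ \cite{Tan14}. Pushing it forward gives an $R'$-positive extremal ray of $F$ spanned by a curve $Z$.

Suppose $Z^2=0$. Abundance for $K_F+\epsilon Z$ gives a fibration by curves of genus one, on which $R$ is horizontal. This is impossible, since the generic fibre is smooth and the base is generically smooth.

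If $Z^2<0$, contract $Z$ as a $(K_F+\epsilon Z)$-negative ray. The new surface is canonical and $\Q$-factorial, with numerically trivial canonical class. The image of $R$ is non-zero because $R'\cdot Z>0$. So we can repeat the argument.

We end with a morphism $F\to F_0$ to a surface of Picard number one. Let $R_0$ be the pullback to $F$ of the push-forward of $R$. It is nef and big, and its non-exceptional components have coefficient $1$.

The minimal resolution of the normalization of $\overline{F_0}$ is $\PP^2$ or ruled. So it is covered by smooth nef rational curves $\ell$ of anticanonical degree at most $3$. On a common resolution, \eqref{conductor} gives $R_0\cdot\ell\leq3p/2$ for general $\ell$.

\medskip
\noindent Step 2. We find a nef and big Cartier divisor $A\leq cR_0$.

A negative curve $Z$ on $F$ has $Z^2=-2w$, where $w=h^0(\sO_Z)$ divides the degree of every divisor on $Z$. So negative curves give generalized Cartan matrices $(2Z_i\cdot Z_j/Z_i^2)$.

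Take a minimal set $\mathcal S$ of components of $R_0$ whose intersection form is not negative semi-definite. It is connected, and contains a curve not contracted to $F_0$. If it contains a curve of non-negative square, then $|\mathcal S|\leq2$. Otherwise its Cartan matrix is of hyperbolic type, so $|\mathcal S|\leq10$ \cite[Chapter 4]{Kac}.

Let $Z$ be a contracted curve. The equation $R_0\cdot Z=0$ shows that its coefficient in $R_0$ is at least half that of any curve meeting it. Hence the big divisor $G=\sum_{Z\in\mathcal S}Z$ satisfies $G\leq2^9R_0$. The denominators in its Zariski decomposition divide the determinant of a Cartan matrix of finite type and rank at most $9$. We take for $A$ a bounded integral multiple of its positive part.

\medskip
\noindent Step 3. We bound $A^2$.

We have $A\cdot\ell<c$. So through a general point $x\in F(\K^s)$ there is an integral curve $Z\subset F_{\K^s}$ with $A\cdot Z\leq c\mult_xZ$. If $A^2$ is sufficiently large, \eqref{multineq} gives $\mult_xZ\leq3$, $A\cdot Z\leq3c$ and $Z^2\leq0$.

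A negative curve with $0<A\cdot Z\leq3c$ has $Z^2\geq-6c$, so there are only finitely many of them. Choosing $x$ outside them, we get $Z^2=0$. As in Step 1, $Z$ defines a fibration with smooth general fibre of genus one. Since $\ell$ is rational, $Z\cdot\ell\geq1$. The Hodge index theorem gives
\[
A^2\leq A^2(Z\cdot\ell)\leq2(A\cdot Z)(A\cdot\ell)\leq6c^2 .
\]
Lemma \ref{bounded} applies, and Theorem \ref{generic} is proved. \qed

\section{Effective abundance over a curve}

In this section we prove the main technical result.

\begin{theorem}\label{technical}
Fix $I$. Let $(X,B)$ be a projective lc threefold pair over $k$ with coefficients in $I$. Let $f:X\to C$ be a contraction onto a curve, such that $K_X+B$ is $\Q$-linearly equivalent to the pullback of a $\Q$-divisor of degree $v\geq0$. Then there are constants $b,c$ and a $\Q$-divisor $D$ on $C$ with
\begin{equation}\label{defD}
b(K_X+B)\sim f^*(bD),
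\end{equation}
such that the following hold, where $\Sigma$ is the set of points at which $bD$ is not integral.
\begin{enumerate}
\item $2g(C)+|\Sigma|\leq c(v+1)$.
\item $v$ lies in a DCC set depending only on $I$ and $p$.
\item $rD$ is integral for some $r=r(I,p,v)$.
\end{enumerate}
\end{theorem}

\subsection{Preparation}

By Proposition \ref{localindex}, Theorem \ref{generic} applies to the minimal resolution of the generic fibre $(F,B_F)$. So $b(K_F+B_F)\sim0$ for a fixed even $b$, and $b(K_X+B)$ is linearly equivalent to a vertical $\Q$-divisor. A multiple of this divisor differs from a pullback by the divisor of a function. That function has no zeros or poles on $F$, so it comes from $C$. Hence the vertical divisor is itself a pullback. This defines $D=\sum d_PP$ with \eqref{defD}.

In the next two subsections we assume that $(F,B_F)$ is klt. We extract the exceptional curves of its minimal resolution on a crepant $\Q$-factorial model. By Proposition \ref{localindex}, this enlarges $I$ by a fixed finite set. So we may assume that $X$ is $\Q$-factorial and $F$ is regular.

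Let $P\in C$ have local parameter $t$, and let $S$ be a component of $f^*P$. We write $m_S$ for its multiplicity, $b_S$ for its coefficient in $B$, and $\rho_S$ for the order of vanishing of $dt\in\Omega_X$ along $S$. Thus $\rho_S\geq m_S-1$, and $\rho_S=0$ if $m_S=1$. Put
\[
\theta_P=\min_S\frac{b_S+\rho_S/2}{m_S}.
\]

\subsection{The ramification of the fibration}

\begin{proposition}\label{inequality}
We have $2g(C)+\sum_P\theta_P\leq c(v+1)$.
\end{proposition}

\begin{proof}
Let $\Phi$ be the class of a fibre. Take $H$ from Theorem \ref{generic}(3), and a rational constant $\alpha>0$ at most the lc threshold given there. Extend $H$ to a $\Q$-divisor $G$ on $X$. After adding a rational multiple of $\Phi$, we may assume that $G$ is big and $G-\Phi$ is not pseudo-effective.

\medskip
\noindent Step 1. We replace $G$ by a nef divisor. A similar use of thresholds occurs in \cite{CP21}.

Let $\Theta$ be the horizontal part of an effective divisor $\Q$-linearly equivalent to $G$. Then $(X,B+\alpha\Theta)$ is lc on the generic fibre. On a log resolution, take as boundary the strict transform of $B+\alpha\Theta$ plus the reduced exceptional divisor. Let $(W,B_W)$ be a minimal model over $C$. By Theorem \ref{threefolds}(2), $K_W+B_W+6\Phi$ is nef.

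Let $\pi:V\to X$ be a common resolution, and let $Q$ be the pullback of $K_W+B_W+7\Phi$. Then $Q$ is nef and big. On the generic fibre it is numerically the pullback of $\alpha H$. Moreover,
\begin{equation}\label{height}
\alpha G+(v+7)\Phi-\pi_*Q\quad\text{is pseudo-effective.}
\end{equation}

Subtracting a small effective divisor from $Q$, we get an ample $\Q$-divisor $Q_1$ with Seshadri constant greater than $\alpha$ at a smooth point $x$ of the geometric generic fibre. For $q=p^e\gg0$, choose an integer $j$ with $2q\leq\alpha j\leq3(q-1)$ and $jQ_1$ Cartier. By Serre's theorem, the direct image of $\sO_V(jQ_1)$ on $C$ is globally generated. Hence the global sections of $jQ_1$ span the $2q$-jets at $x$, and so span $\sO_x/\m_x^{[q]}$.

Put $M=\pi_*(jQ_1)$. It follows that $H^0(X,M)$ contains a basis of $k(X)$ over $k(X)^q\,k(C)$. Such a basis has $q^2$ elements.

\medskip
\noindent Step 2. We take a determinant.

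Since $f$ is separable, the basis and the natural map $f^*\Fr^e_*\sO_C\to\Fr^e_*\sO_X$ give a generic isomorphism
\begin{equation}\label{map}
(f^*\Fr^e_*\sO_C)^{\oplus q^2}\longrightarrow\Fr^e_*\sO_X(M)
\end{equation}
of vector bundles on the smooth locus of $X$. On a smooth $n$-fold,
\[
\det\Fr^e_*\sO(M)\sim_\Q q^{n-1}\bigl(M+\tfrac{q-1}2K\bigr),
\]
as one sees by filtering $\Fr^{e*}\Fr^e_*\sO(M)$ by powers of the ideal of the diagonal. So the determinant of \eqref{map} is a non-zero section of a divisor of class $q^2(M+\frac{q-1}2K_{X/C})$.

We estimate its order along a component $S$ of $f^*P$. Let $s$ be a uniformizer of $\sO=\sO_{X,S}$. An element divisible by $s^a$ in $\sO$ is divisible by $s^{\lfloor a/q\rfloor}$ in the module $\Fr^e_*\sO$. Using the basis $1,t,\dots,t^{q-1}$ of $f^*\Fr^e_*\sO_C$, we see that the order is at least
\[
q^2\sum_{i<q}\lfloor im_S/q\rfloor\geq q^2(m_S-1)(q-1)/2 .
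\]

For a second estimate, we claim that $t-h^p\in(s^{\rho_S})$ for some $h\in\sO$. Expand $t$ in a $p$-basis $s,y_1,y_2$ of $\sO$. The derivations $s\partial_s$ and $y_i\partial_{y_i}$ act diagonally on this expansion. They preserve $(s^{\rho_S})$ and send $t$ into it. So every term with a non-trivial monomial lies in $(s^{\rho_S})$, which proves the claim.

The elements $t^i(t^{q/p}-h^q)^a$, for $0\leq i<q/p$ and $0\leq a<p$, form another basis of $f^*\Fr^e_*\sO_C$ at $S$. Hence the order is also at least
\[
q^2\cdot\frac qp\sum_{a<p}\lfloor a\rho_S/p\rfloor\geq q^2\cdot\frac qp\cdot\frac{(\rho_S-1)(p-1)}2 .
\]
Use the first estimate if $\rho_S\leq2$, and the second otherwise. The order is then always at least $q^2(q-1)\rho_S/4$. Therefore
\[
K_{X/C}-\tfrac12\sum_S\rho_SS+\tfrac{2}{q-1}M
\]
is pseudo-effective. Now use $K_X\equiv v\Phi-B$ and \eqref{height}. We find that
\[
6G+\Bigl(v+\frac{6(v+7)}\alpha-(2g(C)-2)-\sum_P\theta_P\Bigr)\Phi
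\]
is pseudo-effective. By the choice of $G$, the coefficient of $\Phi$ is greater than $-6$.
\end{proof}

\subsection{Wild fibres}

Fix $P\in C$ with local parameter $t$. On finite extensions of $k((t))$ we normalize the valuation by $\val(t)=1$.

We use Tate's local duality in characteristic $p$ \cite[Theorem III.7.8]{Mil06}. For an abelian variety $J$ over a local field $E$ with finite residue field, it identifies $H^1(E,J)$ with the group of continuous characters of $J^\vee(E)$. Restriction to a finite separable extension corresponds to composition with the norm.

\begin{lemma}\label{tate}
Fix $a>0$. Let $\Gamma$ be a torsor under an abelian variety $J$ of dimension at most $2$ over $k(C)$. Suppose that $\Gamma$ has a closed point whose residue field is separable and has a place over $P$ with different of valuation at most $a$.

Then there are a constant $d=d(a,p)$ and an integer $e$ prime to $p$ with the following property. For all sufficiently divisible $r$, the torsor $\Gamma$ has a point over an extension of degree at most $d$ of
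\[
L_r=k((\varpi)),\qquad t=(\varpi^r(1+\varpi))^e .
\]
\end{lemma}

\begin{proof}
Adjoining the $3$-torsion makes $J$ semistable. This extension of $k((t))$ has bounded degree $e$, and is tame because $p>2\dim J+1$ \cite[Expos\'e IX]{SGA7}. We replace $t$ by $t^{1/e}$ and $a$ by the integer $\lceil ea\rceil$.

All the data descend to a local field $E=\F_q((t))$ over which $J$ is semistable. The class $\xi$ of $\Gamma$ is split by a separable extension $L/E$ with different of valuation at most $a$. So its character $\chi$ kills the norms from $J^\vee(L)$.

Let $\widehat J$ be the formal group of the N\'eron model of $J^\vee$. For $x\in\widehat J(t^i\sO_L)$, the norm of $x$ is congruent modulo $t^{2i}$ to its coordinatewise trace. Also $\mathrm{Tr}(\sO_L)\supseteq t^a\sO_E$. Successive approximation with $i\geq a+1$ shows that every element of $\widehat J(t^{2a+1}\sO_E)$ is a norm.

Multiplication by $p$ factors through Frobenius, so it maps $\widehat J(t^i\sO_E)$ into $\widehat J(t^{pi}\sO_E)$. Fix $j$ with $p^j\geq2a+1$. Then $p^j\chi$ factors through the finite group of $\F_q$-points of the special fibre of the N\'eron model.

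Let $r$ be divisible by $p$ and by the order of this group. Put $E_r=\F_q((\varpi))$, a separable totally ramified extension of $E$ of degree $r$. By semistability, the identity component $\mathcal J^0$ of the N\'eron model commutes with this base change. The norm from $\mathcal J^0(\sO_{E_r})$ induces multiplication by $r$ on the special fibre, so $p^j\chi$ kills its image.

The component group over $E_r$ is finite. So for an unramified extension $E_r'/E_r$ of sufficiently divisible degree, the norms from $J^\vee(E_r')$ lie in $\mathcal J^0(\sO_{E_r})$. By duality, $p^j\xi$ splits over $E_r'$, and hence over $L_r$. Finally, $\Gamma$ has a finite flat map of degree at most $d=p^{4j}$ to the torsor of class $p^j\xi$.
\end{proof}

\begin{proposition}\label{wild}
For each $v_0$ there is $N'=N'(I,p,v_0)$ such that, if $v\leq v_0$, then $N'(d_P+t_P)\in\Z$ for all $P\in C$.
\end{proposition}

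\begin{proof}
Take $(X_P,B_P+S)$ and $L$ as in Proposition \ref{localindex}, with $N$ a fixed multiple of $b$. Near $S$ we have $L\sim N(d_P+t_P)f^*P$. Let $n$ be the denominator of $N(d_P+t_P)$. We have to bound $n$.

The divisor $G=\frac1nf^*P$ is linearly equivalent to an integral combination of $L$ and $f^*P$. So it is Cartier, and $\sO(G)|_S$ is trivial. Choose local equations $g_U$ of $G$ whose ratios restrict to $1$ on $S$. The units $t/g_U^n$ glue to a function on $S$, which is constant. After scaling,
\begin{equation}\label{root}
t/g_U^n\equiv1\pmod{\sO(-S)} .
\end{equation}

Suppose that a prime $l\neq p$ divides $n$. The units $t/g_U^n$ have unique $l$-th roots congruent to $1$ on the formal completion along $S$. They give a global $l$-th root of $t$ on this completion. This is impossible, as its ring of functions is $k[[t]]$. So $n$ is a power of $p$.

Intersecting $G$ with the closure of a closed point of $F$ shows that $n$ divides the degree of that point. This bounds $n$ in case (4a) of Theorem \ref{generic}.

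Suppose that we are in case (4b) or (4c), and let $\Gamma$ be the torsor occurring there. By Proposition \ref{inequality}, some component $S'$ of the fibre of $X$ has $\rho_{S'}/m_{S'}$ bounded in terms of $v_0$. Take a curve through a general point of $S'$, smooth there and with general tangent direction. At this point it has ramification index $m_{S'}$ over $C$, and $dt$ vanishes on it to order $\rho_{S'}$. This gives a closed point of $F$ with a place whose different has valuation $\rho_{S'}/m_{S'}$.

Take its image in case (4b). In case (4c) take a preimage, which involves only a tame extension. We obtain such a point on $\Gamma$, with the valuation of the different increased by at most $1$. By Lemma \ref{tate}, $F$ has a point over an extension $L'/L_r$ of degree $d'\leq2d$, for every sufficiently divisible $r$.

This point extends to an $\sO_{L'}$-point of $X_P$. Let $\mu$ be the largest multiplicity of the fibre of $X_P$, so that $\sO(-S)^\mu\subseteq(t)$. By \eqref{root} there is $g\in L'$ with $\val(t/g^n-1)\geq1/\mu$. Its norm $h\in L_r$ satisfies $\val(t^{d'}/h^n-1)\geq1/\mu$.

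Suppose $n>2d$. Write $d'=p^\sigma d''$ with $p\nmid d''$. Then $p$ divides $n/p^\sigma$, and taking $p^\sigma$-th roots gives
\[
t^{d''}/h^{n/p^\sigma}=1+u,\qquad\val(u)\geq\frac1{2d\mu}.
\]
The logarithmic derivative of the left side with respect to $\varpi$ is the unit $ed''/(1+\varpi)$. So $u$ is a uniformizer of $L_r$, and $\val(u)=1/(er)$. Since $\mu$ does not depend on $r$, this is false for large $r$. Hence $n\leq2d$.
\end{proof}

\subsection{Proof of Theorem \ref{technical}}

\begin{proof}
Case of a klt generic fibre. Let $P\in\Sigma$, and let $S$ be a component of $f^*P$. By \eqref{defD} we have $bb_S\equiv m_Sbd_P\pmod\Z$. So $m_S\geq2$ or $b_S>0$. Thus $\theta_P\geq\min\{1/4,\min(I\setminus\{0\})\}$, and Proposition \ref{inequality} gives (1).

Suppose $v\leq v_0$. By Proposition \ref{wild},
\[
v+\sum_{P\in\Sigma}t_P\in\frac1{bN'}\Z .
\]
By (1), the sum has a bounded number of terms, so the left side takes finitely many values. The $t_P$ lie in an ACC set by Theorem \ref{threefolds}(3). Hence $v$ lies in a DCC set. Since $v_0$ is arbitrary, this proves (2).

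If $v$ is fixed, then $\sum_{P\in\Sigma}t_P$ takes finitely many values. By the ACC, so does each term. The $t_P$ are rational, so Proposition \ref{wild} gives (3).

\medskip
Case of a non-klt generic fibre. Take a crepant $\Q$-factorial dlt model containing the horizontal divisor $T$ given by Theorem \ref{generic}(2). Let $T\to C'\xrightarrow{\gamma}C$ be the Stein factorization. Then $\deg\gamma$ is bounded. Since $b$ is even, taking the residue of the form that gives \eqref{defD} shows that $b(K_T+B_T)$ is linearly equivalent to the pullback of $b\gamma^*D$. Here the different $B_T$ has coefficients in a fixed DCC set.

Let $E$ be an elliptic curve. The threefold pair $(T\times E,B_T\times E)$ over $C'$ satisfies the hypotheses of the theorem. The conclusions for it imply those for $(X,B)$, after replacing $b$ by a fixed multiple. Indeed, $g(C)\leq g(C')$ and $\deg\gamma^*D=v\deg\gamma$. Moreover, if $r\gamma^*D$ is integral at a point above $P$, then $(\deg\gamma)!\,rD$ is integral at $P$.

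If the generic fibre of $(T,B_T)\to C'$ is klt, we are done by the first case. Otherwise we repeat the reduction with $Z\times E$, where $Z$ is a horizontal component of $\lfloor B_T\rfloor$. It has degree at most $2$ over $C'$. The new generic fibre is $E\times E$ with zero boundary, so the first case applies.
\end{proof}

\section{Applications}

We now deduce the theorems of the introduction. In Theorem \ref{main}, the contraction $f$ exists by \cite[Theorem 1.6]{Xu22}.

\begin{proof}[Proof of Theorem \ref{main}]
First let the ground field be $\overline\F_p$, and choose $D$ as in Theorem \ref{technical}. For $m$ divisible by $b$, \eqref{defD} gives
\[
H^0(X,\lfloor m(K_X+B)\rfloor)=H^0(C,\lfloor mD\rfloor),\qquad\deg\lfloor mD\rfloor\geq mv-|\Sigma| .
\]
Statement (2) is Theorem \ref{technical}(2). In particular $v$ is bounded away from zero. So a fixed $m$ satisfies $mv\geq c(v+1)+1$. Then $\deg\lfloor mD\rfloor\geq2g(C)+1$, and $\lfloor mD\rfloor$ is very ample. This proves (1).

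With $r$ as in Theorem \ref{technical}(3), the divisor $mrD$ is integral and very ample. Since $mr(K_X+B)\sim f^*(mrD)$, this proves (3).

Over an arbitrary algebraically closed field we keep the same $m$ and $m'$. Spread out $X$, $B$, $f$, the relation $K_X+B\sim_\Q f^*D$ and a log resolution over a finitely generated $\F_p$-algebra. Over a dense open set, the geometric closed fibres satisfy the hypotheses with the same $v$. After shrinking, the divisorial sheaves in degrees $m$ and $m'$, and their global sections, commute with base change. The properties in (1) and (3) are constructible. They hold on all closed fibres, so they hold on the generic fibre.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iitaka}]
Pass to a log minimal model \cite{Wal18,HNT}. This preserves the spaces $H^0(\lfloor m(K_X+B)\rfloor)$, and its coefficients lie in $I$. Now apply Theorem \ref{main}(1).
\end{proof}

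\begin{proof}[Proof of Theorem \ref{index}]
As above, we may work over $\overline\F_p$. Apply Theorem \ref{technical} with $v=0$. The divisor $rD$ is integral of degree zero on $\PP^1$, hence principal. So $br(K_X+B)\sim0$.
\end{proof}

\end{document}
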